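\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\att}{\mathrm{Att}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{image}
\DeclareMathOperator{\spn}{span}

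\begin{document}
\title{Short proofs for cells of indecomposable quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of the theorems of Kinser and Weist on cells of indecomposable quiver representations. Their homological construction is derived from one identity of block matrices; one of its hypotheses needs a correction, which we supply. Their geometric construction, in the sharper form due to Boos and Franzen, is derived from the inverse function theorem and the connectedness of a punctured disc, without the Hilbert--Mumford criterion or an induction on weights. Finally, we give a short proof of their tree normal form for isotropic Schur roots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Kac conjectured that the indecomposable representations of a quiver with a given dimension vector can be arranged, up to isomorphism, into affine cells \cite[Conjecture 3]{Ka83}. Kinser and Weist \cite{KW} look for such cells in the form $M+U$, where $M$ is a tuple of matrices and $U$ is a linear space of perturbations. The members of $M+U$ have to be indecomposable and pairwise nonisomorphic.

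They give two constructions. The first glues smaller cells by extensions, in the spirit of \cite[Section 3.2]{Wei12}. The second lifts the attracting cell of a torus fixed point from a moduli space to the space of matrices. The lift is obtained from the Hilbert--Mumford criterion and a series of adjustments of one-parameter subgroups \cite[5.8--5.14]{KW}, adapting work of Peternell. It describes the cell as the orbit space of a unipotent group, and it gives a normal form under an additional affine bundle hypothesis.

The closest later work known to us is that of Boos and Franzen \cite[Section 7]{BF}. They remove this hypothesis by finding a linear system of representatives. Their proof takes the lifting result \cite[Proposition 5.11]{KW} as an input and continues with an induction on weights.

\subsection{Results}
The results of \cite{KW} are not collected in a single main theorem, so we prove both constructions and the principal application. Numbers refer to the arXiv version of \cite{KW}, whose worked examples we do not revisit. No result of \cite{KW} or \cite{BF} is used in a proof.

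In Section \ref{sec:hom} we prove Theorems 3.5 and 3.6 of \cite{KW}, which are announced there as its first main results, and Theorem 3.13. All three are read off from the identity \eqref{eq:block}, without the analysis of local endomorphism rings or the passage through Kronecker modules. Theorem 3.6(b) is false as worded (Remark \ref{rem:false}). We replace it by a necessary and sufficient condition, which contains the statement that the original argument establishes. Section \ref{sec:trees} specializes to tree modules.

Section \ref{sec:geom} contains the main simplification. We reverse the order of the known proof: we start with a linear slice through the fixed point, and the lifting statement comes out as a consequence. The slice maps to the moduli space by an equivariant map which is a homeomorphism near the fixed point, and any such map is bijective on attracting sets (Lemma \ref{lem:attract}). This gives \cite[5.11, 5.14, 5.15]{KW} and the representatives of \cite{BF} at once. Globalizing a local chart by a contracting action is an old idea, going back at least to \cite{BB73}. It is applied to slices in moduli of Higgs bundles in \cite{CW}, and in Nakajima quiver varieties in \cite{CD}. Our contribution is the observation that an elementary version of it replaces both earlier arguments.

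In Section \ref{sec:iso} we prove \cite[Theorem 6.10]{KW} on isotropic Schur roots. As in \cite{KW}, we begin with an exceptional pair provided by Paquette and Weyman. The analysis of general subrepresentations in \cite[Proposition 6.8]{KW} is replaced by the fact that a nonconstant morphism from $\Pn^1$ to an irreducible curve is surjective.

\section{Definitions and notation}

\subsection{Representations and extensions}
Let $Q$ be a finite quiver and $\kk$ a field. All representations are finite-dimensional. For representations $M,N$ put
\[
R(N,M)=\bigoplus_{a\colon p\to q}\Hom_\kk(N_p,M_q),
\]
and identify $M$ with its tuple of maps in $R(M,M)$. If $x$ is a tuple of maps indexed by vertices and $r$ is one indexed by arrows $a\colon p\to q$, we write $(xr)_a=x_qr_a$ and $(rx)_a=r_ax_p$. The map
\[
d_{N,M}\colon\bigoplus_{q}\Hom_\kk(N_q,M_q)\to R(N,M),\qquad x\mapsto xN-Mx,
\]
has kernel $\Hom(N,M)$ and cokernel $\Ext(N,M)$. The class of $r$ in the cokernel is written $[r]$. The Euler form $\sk NM=\dim\Hom(N,M)-\dim\Ext(N,M)$ is bilinear in the dimension vectors, and $\Ext$ is right exact in each variable. We call $M$ \emph{Schurian} if $\End(M)=\kk$, and \emph{exceptional} if also $\Ext(M,M)=0$.

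Consider two extensions and a \emph{triangular} tuple of linear maps between them:
\[
B=\blk M\tau0N,\qquad B'=\blk{M'}{\tau'}0{N'},\qquad \varphi=\blk xy0z .
\]
Multiplying out gives
\begin{equation}\label{eq:block}
\varphi B-B'\varphi=\blk{d_{M,M'}(x)}{x\tau-\tau'z+d_{N,M'}(y)}0{d_{N,N'}(z)}.
\end{equation}
Hence $x$ and $z$ are the diagonal blocks of a triangular morphism $B\to B'$ exactly when they are morphisms and
\begin{equation}\label{eq:class}
[x\tau]=[\tau'z]\quad\text{in }\Ext(N,M').
\end{equation}
In Section \ref{sec:hom} the letters $x,y,z$ always denote these blocks.

\subsection{Deformations and cells}
For $\lambda\in R(M,M)$ write $M(\lambda)=M+\lambda$. The following terms are from \cite{KW}.

\begin{definition}
A subset $U\subseteq R(M,M)$ is \emph{strong} if the representations $M(\lambda)$, $\lambda\in U$, are indecomposable, and \emph{separating} if they are pairwise nonisomorphic. If $U$ is a subspace with both properties which injects into $\Ext(M,M)$, then $(M,U)$ is a \emph{cell}, with \emph{members} $M(\lambda)$. A \emph{mosaic} is a finite set of cells of one dimension vector such that members of different cells are never isomorphic.

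Given $U_M\subseteq R(M,M)$ and $U_N\subseteq R(N,N)$, a subset of $R(N,M)$ is \emph{universal} if it injects into $\Ext(N(\mu),M(\lambda))$ for all $\lambda\in U_M$ and $\mu\in U_N$. Classes in this space are written $[r]_{\lambda,\mu}$.
\end{definition}

\section{Homological construction of cells}\label{sec:hom}
\noindent Here $Q$ and $\kk$ are arbitrary.

\subsection{Strong and separating families}
Fix representations $M,N$, an element $e\in R(N,M)$, and subsets $U_M\subseteq R(M,M)$, $U_N\subseteq R(N,N)$ and $U_{N,M}\subseteq R(N,M)$. For $w=(\tau,\lambda,\mu)\in U_{N,M}\times U_M\times U_N$ set
\[
B_w=\blk{M(\lambda)}{e+\tau}0{N(\mu)}.
\]
The vanishing of the maps $\Theta$ in \cite{KW} means precisely that all morphisms $B_w\to B_{w'}$ are triangular.

\begin{theorem}[{\cite[Theorem 3.5]{KW}}]\label{thm:strong}
Let $U_M$ and $U_N$ be strong. If $[e+\tau]_{\lambda,\mu}\neq0$ and all endomorphisms of $B_w$ are triangular, then $B_w$ is indecomposable. Thus any set of such parameters $w$ is strong.
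\end{theorem}
\begin{proof}
Let $\varphi\in\End(B_w)$ be idempotent. Its blocks $x$ and $z$ are idempotent endomorphisms of indecomposables, so each is the scalar $0$ or $1$. By \eqref{eq:class} we have $(x-z)[e+\tau]_{\lambda,\mu}=0$, so $x=z$. One of the idempotents $\varphi$ and $1-\varphi$ is therefore strictly upper triangular, hence zero.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 3.6]{KW}}]\label{thm:sep}
Let $U_M$ and $U_N$ be separating, and let all morphisms $B_w\to B_{w'}$ be triangular, for all $w=(\tau,\lambda,\mu)$ and $w'=(\tau',\lambda',\mu')$.
\begin{enumerate}[(a)]
\item If $B_w\cong B_{w'}$, then $(\lambda,\mu)=(\lambda',\mu')$. So the family with $\tau$ fixed is separating.
\item Suppose that all $M(\lambda)$ and $N(\mu)$ are Schurian. Then $B_w\cong B_{w'}$ if and only if $(\lambda,\mu)=(\lambda',\mu')$ and $[e+\tau']_{\lambda,\mu}=c\,[e+\tau]_{\lambda,\mu}$ for some $c\in\kk^*$. In particular, the whole family is separating if $e+U_{N,M}$ is universal and
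\begin{equation}\label{eq:indep}
[e]_{\lambda,\mu}\notin[\spn U_{N,M}]_{\lambda,\mu}\quad\text{for all }\lambda\in U_M,\ \mu\in U_N.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The diagonal blocks $x,z$ of a triangular isomorphism are square, hence invertible. This gives (a). In (b) they are nonzero scalars, and the criterion is \eqref{eq:class} with $c=x/z$. It can be written as $(1-c)[e]=[c\tau-\tau']$. So \eqref{eq:indep} forces $c=1$, and universality then forces $\tau=\tau'$.
\end{proof}

\begin{remark}\label{rem:false}
In place of \eqref{eq:indep}, \cite[Theorem 3.6(b)]{KW} asks only that $e\notin\spn U_{N,M}$ in $R(N,M)$. Its proof uses that $\kk e+\spn U_{N,M}$ is universal, and in that case the two conditions agree. In general the weaker condition does not suffice.

Take the quiver with two vertices and three parallel arrows, and the representations $M=(1,0,0)$ and $N=(0,1,0)$ of dimension $(1,1)$. They are Schurian, $\Hom(M,N)=0$, and $R(N,M)=\kk^3\to\Ext(N,M)=\kk$ is the third coordinate. Put $U_M=U_N=0$, $e=(0,0,1)$ and $U_{N,M}=\kk\,(1,0,1)$. Since $[e+s(1,0,1)]=1+s$, all hypotheses of \cite{KW} hold. Yet all $s\neq-1$ give isomorphic representations, so the family is not separating when $|\kk|>2$.
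\end{remark}

\subsection{Grassmannian families}
Let $(M,U_M)$ and $(N,U_N)$ be cells with Schurian members such that $\Hom(M(\lambda),N(\mu))=0$ for all $\lambda,\mu$. Let $e_1,\dots,e_n$ be a basis of a universal subspace of $R(N,M)$, and let $1\leq m\leq n$. For $A\in\kk^{m\times n}$, let $e_A\in R(N,M^m)$ have $j$th component $\sum_iA_{ji}e_i$, and put
\[
F(A,\lambda,\mu)=\blk{M(\lambda)^m}{e_A}0{N(\mu)}.
\]
For $I=\{i_1<\dots<i_m\}\subseteq\{1,\dots,n\}$, let $E_I$ be the matrix with $1$ in the positions $(j,i_j)$ and $0$ elsewhere. Let $A_I$ be the space of matrices whose $(j,i)$ entry vanishes whenever $i\in I$ or $i>i_j$. By Gaussian elimination, each matrix of rank $m$ is row equivalent to exactly one element of $\coprod_I(E_I+A_I)$. Set
\[
B_I=F(E_I,0,0),\qquad U_I=\left\{\blk{\lambda^{\oplus m}}{e_A}0\mu\;\middle|\;A\in A_I,\ \lambda\in U_M,\ \mu\in U_N\right\}.
\]

\begin{theorem}[{\cite[Theorem 3.13]{KW}}]\label{thm:cells}
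The pairs $(B_I,U_I)$ form a mosaic, whose members are parametrized by $\Gr_m(\kk^n)\times U_M\times U_N$. A member with $\Hom(N(\mu),M(\lambda))=0$ is Schurian.
\end{theorem}
\begin{proof}
All morphisms between members are triangular, because $\Hom(M(\lambda),N(\mu'))=0$. An isomorphism therefore gives $M(\lambda)^m\cong M(\lambda')^m$ and $N(\mu)\cong N(\mu')$, so $(\lambda,\mu)=(\lambda',\mu')$ by Krull--Schmidt. A morphism $F(A,\lambda,\mu)\to F(A',\lambda,\mu)$ has $x\in\kk^{m\times m}$ and $z\in\kk$, and by universality \eqref{eq:class} reads
\[
xA=zA'.
\]
For an isomorphism, this makes $A$ and $A'$ row equivalent, hence equal. For an endomorphism it gives $x=z$, as $A$ has rank $m$. So every endomorphism is a scalar plus a square-zero block $y\in\Hom(N(\mu),M(\lambda)^m)$. This proves indecomposability and the last assertion.

To see that $U_I$ injects into $\Ext(B_I,B_I)$, suppose its element with parameters $(A,\lambda,\mu)$ equals $\varphi B_I-B_I\varphi$. The lower left block of $\varphi$ then lies in $\Hom(M^m,N)=0$, so \eqref{eq:block} applies. Its diagonal gives $[\lambda]=0$ and $[\mu]=0$. Hence $\lambda=0$ and $\mu=0$, and so $x\in\kk^{m\times m}$ and $z\in\kk$. Its upper right block now gives $A=(x-z)E_I$. The columns of $A$ indexed by $I$ vanish, so $x=z$ and $A=0$.
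\end{proof}

\section{Tree modules and normal forms}\label{sec:trees}
\noindent The quiver and the field remain arbitrary.

Choose a basis of each space $M_q$. The \emph{coefficient quiver} of $M$ has the basis vectors as vertices, and one arrow labeled $a$ for each nonzero entry of $M_a$. An indecomposable is a \emph{tree module} if this quiver is a tree for some choice of bases, and we always present a tree module in such bases. Rescaling along the tree makes all nonzero entries equal to $1$. Consequently there are only finitely many tree modules of each dimension vector, up to isomorphism. By Ringel's theorem \cite{Rin98}, every exceptional representation is a tree module.

A \emph{matrix unit} in $R(N,M)$ is a tuple with one entry $1$ and all other entries $0$. Matrix units span $R(N,M)$, so some of them represent a basis of $\Ext(N,M)$.

\begin{definition}
A class of indecomposables admits a \emph{cellular tree normal form} if, up to isomorphism, it consists of the members of a mosaic $\{(T_i,U_i)\}$ in which each $T_i$ is a tree module.
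\end{definition}

\begin{theorem}[{\cite[Theorem 4.12]{KW}}]\label{thm:trees}
In Theorem \ref{thm:cells}, let $m=1$, let $M$ and $N$ be tree modules, and let the $e_i$ be matrix units. Then $B_1,\dots,B_n$ are tree modules. They form a mosaic with the spaces $U_i=\spn(e_1,\dots,e_{i-1})\times U_M\times U_N$, and hence also with the subspaces $\spn(e_1,\dots,e_{i-1})$.
\end{theorem}
\begin{proof}
The coefficient quiver of $B_i$ consists of two disjoint trees joined by one arrow. The rest is Theorem \ref{thm:cells}.
\end{proof}

\section{Geometric construction of cells}\label{sec:geom}
\noindent Now let $\kk=\C$, and use the classical topology. Acyclicity and coprimality, which are standing assumptions in \cite[Section 5.4]{KW}, are needed only in Corollary \ref{cor:geom}.

\subsection{Moduli spaces}\label{sec:moduli}
Fix a dimension vector $\alpha$ and a linear form $\Theta$ on $\Z^{Q_0}$. A representation is \emph{stable} if every nonzero proper subrepresentation has smaller slope $\Theta/\dim$. Put
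\[
R=\bigoplus_{a\colon p\to q}\Hom(\C^{\alpha_p},\C^{\alpha_q}),\qquad \g=\bigoplus_q\End(\C^{\alpha_q}).
\]
The unit group $\Gl_\alpha$ of $\g$ acts on $R$ by $g*M=gMg^{-1}$. We use the following basic facts; see \cite{Kin94} and \cite[Sections 3.5 and 4]{Rei08}. Stable representations are Schurian and form an open subset $R^{\mathrm{st}}\subseteq R$. The quotient map $\pi\colon R^{\mathrm{st}}\to M^{\Theta-\mathrm{st}}_\alpha(Q)$ is a principal $\Gl_\alpha/\C^*$-bundle over a smooth variety. In particular, the differential of $\pi$ at $T$ is surjective, and its kernel is the tangent space $\im d_{T,T}$ to the orbit.

\subsection{Attracting sets}
For a fixed point $x_0$ of a $\C^*$-action, let $\att(x_0)$ be the set of all $x$ with $\lim_{t\to0}t.x=x_0$.

\begin{lemma}\label{lem:attract}
Let $f\colon X\to Y$ be a continuous equivariant map of Hausdorff spaces with continuous $\C^*$-actions. Suppose that $f$ maps an open neighborhood $O$ of a fixed point $x_0$ homeomorphically onto an open set. Then $f$ restricts to a bijection $\att(x_0)\to\att(f(x_0))$.
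\end{lemma}
\begin{proof}
By continuity, $f$ maps the first set into the second. Any two points of $\att(x_0)$ are moved into $O$ by a common small $t$, which proves injectivity.

Let $y\in\att(f(x_0))$. For $t$ in a small punctured disc $D$, the point $t.y$ has a unique preimage $x(t)\in O$, and $x(t)\to x_0$ as $t\to0$. For fixed $t$ and $s$ near $1$, the point $s.x(t)$ lies in $O$ and maps to $(st).y$, so it equals $x(st)$. Thus $t^{-1}.x(t)$ is locally constant. As $D$ is connected, it is a constant $x$. Then $f(x)=y$ and $t.x=x(t)\to x_0$.
\end{proof}

\subsection{Lifting the attracting cells}
Fix any $\gamma\in\Z^{Q_1}$ and let $\C^*$ act on $R$ by $(t.M)_a=t^{\gamma_a}M_a$. This action preserves stability and descends to the moduli space. Let $\bar T$ be a fixed point and $T\in R^{\mathrm{st}}$ any lift of it. There is a one-parameter subgroup $\psi\colon\C^*\to\Gl_\alpha$ with $\psi(t)*T=t.T$ \cite[Section 3]{Wei13}. Indeed, the group $\{(g,t)\mid g*T=t.T\}$ is an extension of $\C^*$ by the scalars, so it is a torus and the extension splits.

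Define linear actions on $R$ and $\g$ by
\[
t\circ r=\psi(t)^{-1}(t.r)\,\psi(t),\qquad t\circ x=\psi(t)^{-1}x\,\psi(t).
\]
Then $t\circ T=T$ and $\pi(t\circ M)=t.\pi(M)$. Write $\att(T)\subseteq R$ for the attracting set under $\circ$. Let $R_n$ and $\g_n$ be the subspaces on which $t$ acts by $t^n$, and let $R_+$ and $\g_+$ be their sums over $n>0$. Degrees add under the products $xx'$, $xr$ and $rx$. Hence $G_+=1+\g_+$ is a unipotent group. Since $T\in R_0$, the map $d=d_{T,T}\colon\g\to R$ preserves degrees.

\begin{theorem}[{\cite[5.11, 5.14, 5.15]{KW}, \cite[Section 7]{BF}}]\label{thm:geom}
Let $U$ be any graded complement of $d(\g_+)$ in $R_+$.
\begin{enumerate}[(a)]
\item We have $\att(T)=T+R_+$, and all its points are stable.
\item The group $G_+$ acts on $\att(T)$, and two points are isomorphic exactly when they lie in one orbit. So a subset $S\subseteq R_+$ is strong and separating whenever $T+S$ meets each orbit at most once.
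\item The map $\pi\colon T+U\to\att(\bar T)$ is bijective, and $(T,U)$ is a cell.
\end{enumerate}
In particular, every point of $\att(\bar T)$ lifts to $\att(T)$, and $\pi$ identifies $\att(T)/G_+$ with $\att(\bar T)$.
\end{theorem}
\begin{proof}
(a) The point $t\circ(T+\sum r_n)=T+\sum t^nr_n$ tends to $T$ exactly when $r_n=0$ for all $n\leq0$. Points attracted to $T$ are stable because $R^{\mathrm{st}}$ is open and invariant.

(b) The group $G_+$ preserves $T+R_+$ because degrees add. Conversely, let $gM=M'g$ with $g\in\Gl_\alpha$ and $M,M'\in T+R_+$. Let $g_n$ be the nonzero component of $g$ of lowest degree. In degree $n$ the equation says $g_nT=Tg_n$, so $g_n$ is a scalar. Hence $n=0$ and $g\in\C^*G_+$, and scalars act trivially.

(c) The subspace $\im d$ is graded, with positive part $d(\g_+)$. So $U$ is the positive part of some graded complement $C$ of $\im d$ in $R$. The manifold $X=(T+C)\cap R^{\mathrm{st}}$ is invariant under $\circ$, and by (a) the attracting set of $T$ in $X$ is $T+U$. By Section \ref{sec:moduli}, the differential of $\pi|_X$ at $T$ is bijective. The inverse function theorem shows that Lemma \ref{lem:attract} applies to $\pi|_X$, which gives the bijection. Thus $U$ is strong and separating, and it injects into $\Ext(T,T)$ because $U\cap\im d=0$.
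\end{proof}

\begin{remark}\label{rem:conv}
The space $V_T$ and the group $U_{\psi_T}$ of \cite{KW} correspond to $R_+$ and $\C^*G_+$. The action used there is $t^{-1}\circ$, which amounts to replacing $\gamma$ by $-\gamma$. The condition on $S$ in (b) is our reading of the one in \cite[Theorem 5.15]{KW}. As printed, that condition asks each relevant orbit to meet $\att(T)$ itself in one point. Since $G_+$ acts freely on stable points, this forces $\g_+=0$ and $U=R_+$. The printed statement therefore also follows, from (c).
\end{remark}

\begin{example}
Take three parallel arrows, $\alpha=(1,2)$, $\Theta=(1,0)$ and $\gamma=(2,1,0)$. Stable representations are $2\times3$ matrices of rank two. One fixed point has the lifted attracting set
\[
\att(T)=\left\{\begin{pmatrix}a&1&0\\ b&c&1\end{pmatrix}\right\},\qquad T\text{ being the point }a=b=c=0.
\]
The group $G_+$ adds multiples of the first row to the second, and $d(\g_+)$ is the $c$-axis. With $U=\{c=0\}$, the normal form of $(a,b,c)$ is $(a,b-ac,0)$. The parameters $(1,0,0)$ and $(1,0,1)$ give nonisomorphic representations but the same class in $\Ext(T,T)$. So an arbitrary set $S$ as in (b), unlike $U$, need not inject into $\Ext(T,T)$.
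\end{example}

If $Q$ is acyclic and $\alpha$ is \emph{$\Theta$-coprime}, meaning that no dimension vector $0\neq\beta<\alpha$ has the slope of $\alpha$, then the moduli space is projective \cite{Kin94}.

\begin{corollary}\label{cor:geom}
Let $Q$ be acyclic, let $\alpha$ be $\Theta$-coprime, and suppose that every fixed point is a tree module. Then the stable representations of dimension $\alpha$ admit a cellular tree normal form whose parameter spaces are spanned by matrix units.
\end{corollary}
\begin{proof}
There are finitely many fixed points, and by projectivity their attracting sets partition the moduli space. Present a fixed point $T$ in a tree basis. Walking along the tree, assign integers $h(b)$ to the basis vectors so that $h$ increases by $\gamma_a$ along each arrow labeled $a$. We may then take $\psi(t)b=t^{h(b)}b$. All matrix units are now homogeneous, so some of them span a complement $U$ as in Theorem \ref{thm:geom}.
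\end{proof}

This contains \cite[Corollary 5.17]{KW}, without its affine bundle hypothesis. The fixed points there come from exceptional representations of a covering quiver \cite[Theorem 3.8]{Wei13}, so they are tree modules by Ringel's theorem.

\section{Application to isotropic Schur roots}\label{sec:iso}
\noindent Let $Q$ be acyclic and let $\delta$ be an \emph{isotropic Schur root}, that is, the dimension vector of a Schurian representation with $\sk\delta\delta=0$. We use Schofield's weight $\theta=\sk-\delta-\sk\delta-$ from \cite{Sch92}. A representation of dimension $\delta$ is semistable (respectively stable) if $\theta(L)\geq0$ (respectively $\theta(L)>0$) for all nonzero proper subrepresentations $L$.

Besides Ringel's theorem, we need two published results over an algebraically closed field.
\begin{enumerate}[(1)]
\item There are exceptional representations $X,Y$ whose dimension vectors add up to $\delta$, with $\Hom(X,Y)=\Hom(Y,X)=0$ and $\dim\Ext(Y,X)=2$ \cite[Proposition 4.1]{PW}.
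\item The semistable representations of dimension $\delta$ have an irreducible projective moduli space $\mathcal M$. The fiber of the quotient map through a stable representation is its isomorphism class. The stable locus in $\mathcal M$ is open, and if nonempty it has dimension $1-\sk\delta\delta=1$ \cite{Kin94}.
\end{enumerate}

The next lemma is a variant of \cite[Lemma 6.7]{KW}, proved without Harder--Narasimhan filtrations.

\begin{lemma}\label{lem:iso}
A Schurian representation $M$ of dimension $\delta$ is semistable. If it is not stable, it is a tree module.
\end{lemma}
\begin{proof}
Let $0\neq L\subsetneq M$ and $N=M/L$. Since $M$ is Schurian, $\Hom(M,L)=\Hom(N,M)=0$. As $\sk LM=-\sk NM$, we obtain
\[
\theta(L)=\dim\Ext(N,M)+\dim\Ext(M,L)\geq0.
\]
If $M$ is not stable, choose $L$ so that both spaces vanish. Their quotients $\Ext(N,N)$ and $\Ext(L,L)$ then vanish too, and $\sk LM=\sk MN=0$. The spaces $\Ext(L,M)$ and $\Ext(M,N)$ are quotients of $\Ext(M,M)\cong\kk$. Hence $\Hom(L,M)\supseteq\End(L)$ and $\Hom(M,N)\supseteq\End(N)$ have dimension at most one. So $L$ and $N$ are exceptional, and therefore tree modules.

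Since $\Hom(M,L)=\Ext(M,L)=0$, the connecting map $\kk=\End(L)\to\Ext(N,L)$ is bijective. The class of $M$ is thus a nonzero multiple of the class of a matrix unit, and this unit joins the two trees into one.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.10]{KW}}]
Over any field, the Schurian representations of dimension $\delta$ admit a cellular tree normal form, with one cell of dimension one and all others of dimension zero. In particular, if all indecomposables of dimension $\delta$ are Schurian, then they admit a cellular tree normal form.
\end{theorem}
\begin{proof}
First let $\kk$ be algebraically closed. Present $X$ and $Y$ from (1) in tree bases, and choose matrix units $e_1,e_2$ representing a basis of $\Ext(Y,X)$. By Theorems \ref{thm:cells} and \ref{thm:trees}, the representations
\[
\blk X{s_1e_1+s_2e_2}0Y,\qquad [s_1:s_2]\in\Pn^1,
\]
are Schurian and form a mosaic of two cells, of dimensions zero and one, based at tree modules. By Lemma \ref{lem:iso} they are semistable, and all but finitely many are stable. On the two standard charts of $\Pn^1$ they give morphisms to $\mathcal M$, which glue to a nonconstant morphism $\Pn^1\to\mathcal M$. By (2) the target is an irreducible curve, so this morphism is surjective. Hence the mosaic contains every stable representation. By Lemma \ref{lem:iso}, the Schurian representations that it misses are finitely many tree modules. We add these as cells of dimension zero.

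Now let $\kk$ be arbitrary. The mosaic over $\bar\kk$ can be given by matrices with entries $0$ and $1$. It defines a mosaic with Schurian members over $\kk$, since $\Hom$ and $\Ext$ commute with field extension. Let $M$ be Schurian of dimension $\delta$ over $\kk$. We use the Noether--Deuring theorem: representations which become isomorphic over $\bar\kk$ are isomorphic. This settles the case that $M\otimes\bar\kk$ is one of the added tree modules. Otherwise $\Hom(X,M)$ is spanned by an injective map whose cokernel is isomorphic to $Y$ over $\bar\kk$, hence over $\kk$. Then $M$ is a nonsplit extension of $Y$ by $X$, so it occurs in one of the first two cells.
\end{proof}

\end{document}
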